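\documentclass[journal]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Tr}{\mathsf{Tr}}

\title{Lower Bounds for Learning Distributions under Communication Constraints via a Union Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the estimation of a $d$-dimensional parameter by $n$ nodes, each of which holds one sample and may write $k$ bits on a public blackboard. Barnes, Han and \"Ozg\"ur proved minimax lower bounds for this problem in which one node contributes information of order $2^k$ if the score has bounded variance, and of order $k^{2/p}$ if it has bounded $\Psi_p$ Orlicz norm. We give a short, self-contained proof of their theorem. When the inputs of all other nodes are held fixed, a node can produce at most $2^k$ transcripts, so a union bound controls its score in any direction chosen from the transcript. This one step serves for both tail conditions and for independent, sequential and blackboard protocols alike. The proof does not compute the distribution of the transcript, and it improves the constant in the Orlicz bound from $4$ to $3$.
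\end{abstract}

\section{Introduction}
The accuracy of a statistical estimate is limited not only by the number of samples, but also by the number of bits available to describe them. Suppose that
\[
X_1,\ldots,X_n \overset{\text{i.i.d.}}{\sim} P_\theta,\qquad \theta\in\Theta\subseteq\bR^d,
\]
and that node $i$ sees only $X_i$ and may send $k\ge1$ bits. Three classes of protocols are commonly studied:
\begin{enumerate}
\item Independent protocols $\Pi_{\mathsf{Ind}}$: the message of a node depends only on its own sample and its own coins;
\item Sequential protocols $\Pi_{\mathsf{Seq}}$: the nodes speak once each, in order, and can read all earlier messages;
\item Blackboard protocols $\Pi_{\mathsf{BB}}$: the nodes write one public bit at a time, and the bits written so far decide who writes next.
\end{enumerate}
An estimator $\hat\theta$ is a function of the resulting transcript $Y$, and we seek lower bounds on
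\[
\inf_{(\Pi,\hat\theta)}\sup_{\theta\in\Theta}\bE_\theta\|\hat\theta-\theta\|_2^2 .
\]

Lower bounds for Gaussian mean estimation were obtained from strong data processing inequalities in \cite{zhang,braverman}, and more general models were treated by hypothesis testing in \cite{how,acst}. Barnes, Han and \"Ozg\"ur \cite{bho} found a bound that depends only on the tails of the score function. This is their main theorem \cite[Theorem 3]{bho}. To prove it, they bound the centroid of the score on each quantization bin in terms of the probability of the bin, and in the Orlicz case they sum over bins using a concave envelope. A chain rule then handles sequential protocols. For blackboard protocols they factor the likelihood of the transcript, repeat the centroid bounds, and sum them with an identity on protocol trees taken from \cite{how}. The van Trees inequality \cite{gill} finishes the proof.

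This method has since been adapted to local privacy \cite{bco,lch} and to other losses \cite{chen}. The closest alternative proof that we know is that of Barnes and \"Ozg\"ur \cite{bo}, who bound Fisher information by mutual information through a product construction and a law of large numbers. Their bound has a sharp constant, but it covers only sub-Gaussian scores, and for blackboard protocols it starts from the same likelihood factorization. Kim \cite{kim} gives a short proof for Gaussian samples and sequential protocols from the Donsker--Varadhan inequality.

In this paper, we prove the theorem of \cite{bho} in full by counting transcripts instead of weighing them. The transcript may take $2^{nk}$ values, but at most $2^k$ remain once the inputs of all nodes but one are fixed. A union bound over these values replaces the centroid bounds, the concave envelope, the chain rule and the tree identity.

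The remaining ingredients are known. The rectangle property of protocols is classical \cite{kn}. The orthogonality of the nodes' contributions, and the projection of the score onto the direction of its conditional mean, come from \cite{bho}; the same projection is combined with Jensen's inequality in \cite{bco,bo}. Bounding a selected variable by a sum over all candidates is the usual proof of the maximal inequality (see \cite{jhw}). Our last step is the standard proof of the van Trees inequality \cite{gill}, applied to the unquantized samples. What we add is the observation that the union bound can be applied node by node to a fully interactive transcript, and that no other use of the bit budget is needed.

\subsection{Organization of the Paper}
Section~\ref{sec:score} bounds the conditional mean of the score given a transcript. Section~\ref{sec:est} deduces the minimax lower bound and illustrates it on two models. The Appendix proves the corollaries, none of which is used for the main theorem.

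\section{Information from a Transcript}\label{sec:score}
Let $P_\theta$ have density $f(x|\theta)$ with respect to a $\sigma$-finite measure $\nu$ on $\mathcal X$. Write $S_\theta(x)=\nabla_\theta\log f(x|\theta)$ for the score, taken to be $0$ where $f$ vanishes, and $I_X(\theta)=\bE_\theta[S_\theta(X)S_\theta(X)^T]$. We keep the regularity conditions of \cite{bho}:
\begin{itemize}
\item[(1)] for $\nu$-almost every $x$, $\sqrt{f(x|\theta)}$ is continuously differentiable in each coordinate of $\theta$;
\item[(2)] $I_X(\theta)$ exists and is continuous in each coordinate of $\theta$.
\end{itemize}
It is standard \cite[Section 26, Lemma 1]{borovkov} that under these conditions
\begin{equation}\label{eq:diff}
\nabla_\theta\,\bE_\theta[h(X)]=\bE_\theta[h(X)S_\theta(X)]
\end{equation}
for every measurable $h:\mathcal X\to[0,1]$. The main theorem needs only the case $h=1$, which says that the score has mean zero.

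A blackboard protocol is a binary tree in which each internal vertex $v$ carries a label $l_v\in[n]$ and a measurable function $b_v:\mathcal X\to[0,1]$. At $v$, node $l_v$ writes $1$ with probability $b_v(X_{l_v})$ and $0$ otherwise, and this bit selects the next vertex. Each label occurs $k$ times on each path from the root to a leaf; a node that writes fewer bits can pad with zeros. The transcript $Y$ is the path taken. Independent and sequential protocols are special cases, since a random $k$-bit message can be generated one bit at a time.

We regard a node's coins as part of its input. Let the $R_v$ be uniform on $[0,1]$, independent of each other and of the samples, and let the bit at $v$ be $1$ exactly when $R_v<b_v(X_{l_v})$. Then $Y$ is a deterministic function of the independent inputs
\[
W_i=\big(X_i,(R_v)_{v:\,l_v=i}\big),\qquad i\in[n].
\]
The next lemma is all that we use about protocols.

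\begin{lem}\label{lem:protocol}
\begin{itemize}
\item[(a)] The inputs $W_1,\ldots,W_n$ are conditionally independent given $Y$.
\item[(b)] If the inputs $W_j$, $j\ne i$, are fixed, then $Y$ takes at most $2^k$ values as $W_i$ varies.
\end{itemize}
\end{lem}
\begin{proof}
(a) We have $Y=y$ exactly when the bit at each vertex of the path $y$ agrees with $y$. Each of these conditions involves one input, so $\{Y=y\}=\bigcap_i\{W_i\in A_{i,y}\}$ for some sets $A_{i,y}$. Conditioning on an event of this form preserves independence.

(b) Knowing the other inputs and the $k$ bits written by node $i$, we can replay the protocol from the root. These $k$ bits therefore determine $Y$.
\end{proof}

Part (b) is the pointwise fact behind the tree identity $\sum_y\prod_{j\ne i}\bP(W_j\in A_{j,y})=2^k$ of \cite{how,bho}. In pointwise form it can be applied directly to the score.

\subsection{Upper Bounds on the Conditional Score}
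Throughout this subsection $\theta$ is fixed and $S_i=S_\theta(X_i)$. Let $\Psi_p(t)=e^{t^p}-1$, and recall that $\|\xi\|_{\Psi_p}$ is the infimum of all $c>0$ with $\bE\,\Psi_p(|\xi|/c)\le1$. For a constant $I_0>0$ we consider two hypotheses, each required for all unit vectors $u\in\bR^d$:
\begin{itemize}
\item[(V)] $\mathsf{Var}(\langle u,S_\theta(X)\rangle)\le I_0$;
\item[(O)] $\|\langle u,S_\theta(X)\rangle\|_{\Psi_p}^2\le I_0$, where $p\ge1$ is fixed.
\end{itemize}
Set
\[
K=\begin{cases}2^kI_0&\text{under (V)},\\ 3k^{2/p}I_0&\text{under (O)}.\end{cases}
\]

\begin{lem}\label{lem:union}
Assume (V) or (O). If $U$ is a unit vector that is a function of $Y$, then $\bE\langle U,S_i\rangle^2\le K$ for every $i$.
\end{lem}
\begin{proof}
Dividing the scores by $\sqrt{I_0}$, we may take $I_0=1$. Either hypothesis then gives $\bE\,\Psi(|\langle u,S_i\rangle|)\le1$ for each fixed unit vector $u$, with $\Psi(t)=t^2$ under (V) and $\Psi=\Psi_p$ under (O).

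Fix the inputs $W_j$, $j\ne i$. This does not change the law of $S_i$, and by Lemma~\ref{lem:protocol}(b) it confines $U$ to a fixed list $u_1,\ldots,u_N$ with $N\le2^k$. Since $\Psi\ge0$,
\[
\Psi(|\langle U,S_i\rangle|)\le\sum_{m=1}^N\Psi(|\langle u_m,S_i\rangle|).
\]
Averaging over $W_i$, and then over the other inputs, gives
\begin{equation}\label{eq:union}
\bE\,\Psi(|\langle U,S_i\rangle|)\le2^k .
\end{equation}
Under (V) this is the claim. Under (O), put $T=k^{-1/p}|\langle U,S_i\rangle|$, so that \eqref{eq:union} reads $\bE e^{kT^p}\le1+2^k\le3^k$. We have $t^2\le e^{t^p}$ for all $t\ge0$: this is clear for $t\le1$, and $t^2\le e^t\le e^{t^p}$ for $t\ge1$. By Jensen's inequality,
\[
\bE T^2\le\bE e^{T^p}\le\big(\bE e^{kT^p}\big)^{1/k}\le3.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:score}
Assume (V) or (O), and let $Z=\bE[S_1+\cdots+S_n\,|\,Y]$. Then $\bE\|Z\|_2^2\le nK$.
\end{thm}
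\begin{proof}
Let $Z_i=\bE[S_i|Y]$. For $i\ne j$, Lemma~\ref{lem:protocol}(a) gives $\langle Z_i,Z_j\rangle=\bE[\langle S_i,S_j\rangle|Y]$. This has mean zero, because $S_i$ and $S_j$ are independent and centered. Hence
\begin{equation}\label{eq:pyth}
\bE\|Z\|_2^2=\sum_{i=1}^n\bE\|Z_i\|_2^2 .
\end{equation}
Let $U=Z_i/\|Z_i\|_2$, or a fixed unit vector when $Z_i=0$. Then $U$ is a function of $Y$ and $\|Z_i\|_2=\bE[\langle U,S_i\rangle|Y]$. By Jensen's inequality and Lemma~\ref{lem:union},
\[
\bE\|Z_i\|_2^2\le\bE\langle U,S_i\rangle^2\le K.\qedhere
\]
\end{proof}

Theorem~\ref{thm:score} also bounds the Fisher information matrix $I_Y(\theta)$ of the transcript. The case $n=1$ of the following corollary contains Theorems 1 and 2 of \cite{bho}.

\begin{cor}\label{cor:fisher}
Under (V) or (O),
\[
\Tr(I_Y(\theta))=\bE\|Z\|_2^2\le n\min\{\Tr(I_X(\theta)),\,K\}.
\]
\end{cor}

\section{Distributed Parameter Estimation}\label{sec:est}

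\subsection{Main Result for Distributed Parameter Estimation}
We now let $\theta$ vary. The following is Theorem 3 of \cite{bho}, with the constant $4$ in the second bound replaced by $3$.

\begin{thm}\label{thm:main}
Let $[-B,B]^d\subseteq\Theta$. Take any protocol in $\Pi_{\mathsf{Ind}}$, $\Pi_{\mathsf{Seq}}$ or $\Pi_{\mathsf{BB}}$ and any estimator $\hat\theta(Y)$. If (V) holds for all $\theta\in[-B,B]^d$, then
\[
\sup_{\theta\in\Theta}\bE_\theta\|\hat\theta-\theta\|_2^2\ge\frac{d^2}{I_02^kn+\frac{d\pi^2}{B^2}} .
\]
If (O) holds for all $\theta\in[-B,B]^d$, then
\[
\sup_{\theta\in\Theta}\bE_\theta\|\hat\theta-\theta\|_2^2\ge\frac{d^2}{3I_0k^{2/p}n+\frac{d\pi^2}{B^2}} .
\]
\end{thm}
\begin{proof}
Draw $\theta$ from the density
\[
\mu(\theta)=\prod_{j=1}^d\frac1B\cos^2\frac{\pi\theta_j}{2B}\quad\text{on }[-B,B]^d,
\]
and let $\bE$ now include the average over $\theta$. The vector $G=\nabla\log\mu(\theta)$ has coordinates $-\frac\pi B\tan\frac{\pi\theta_j}{2B}$, so
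\[
\bE\|G\|_2^2=d\,\frac{\pi^2}{B^3}\int_{-B}^B\sin^2\frac{\pi t}{2B}\,dt=\frac{d\pi^2}{B^2}.
\]

The coins are independent of $\theta$ and the samples, whose joint density is $q=\mu(\theta)\prod_if(x_i|\theta)$. By condition (1), for almost every $(x_1,\ldots,x_n)$, $q$ is the square of a function that is continuously differentiable in each $\theta_j$. Thus $\nabla_\theta q=(G+\sum_iS_i)\,q$, with both sides zero where $q=0$. With the samples and coins fixed, $\hat\theta$ is a constant. Since $q$ vanishes at $\theta_j=\pm B$, integration by parts gives
\[
\int_{-B}^Bq\,d\theta_j=\int_{-B}^B(\hat\theta_j-\theta_j)\,\frac{\partial q}{\partial\theta_j}\,d\theta_j .
\]
Integrate over all remaining variables and sum over $j$. Fubini's theorem applies because $\hat\theta-\theta$ is bounded ($Y$ takes finitely many values) and $G$ and the $S_i$ are square integrable. We obtain
\[
d=\bE\Big\langle\hat\theta-\theta,\;G+\sum_{i=1}^nS_i\Big\rangle=\bE\langle\hat\theta-\theta,\;G+Z\rangle,
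\]
where $Z=\bE[\sum_iS_i\,|\,\theta,Y]$ and the second equality follows by conditioning on $(\theta,Y)$.

Since $\bE[Z|\theta]=0$ and $G$ is a function of $\theta$, we have $\bE\langle G,Z\rangle=0$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:cs}
d^2\le\bE\|\hat\theta-\theta\|_2^2\,\Big(\bE\|Z\|_2^2+\frac{d\pi^2}{B^2}\Big).
\end{equation}
Theorem~\ref{thm:score}, applied at each $\theta$, shows that $\bE\|Z\|_2^2\le nK$. The worst-case risk is at least the average risk, and both bounds follow.
\end{proof}

The proof bounds the average risk under a fixed prior. By conditioning on the random seed, it therefore also covers shared randomness and randomized estimators. It does not use the convexity of $\Psi_p$ either. Replacing $t^2\le e^{t^p}$ in Lemma~\ref{lem:union} by $t^2\le c_pe^{t^p}$, where $c_p=(2/(ep))^{2/p}$ is the maximum of $t^2e^{-t^p}$, gives the second bound for every $p>0$ with $3c_p$ in place of $3$.

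\subsection{Applications to Common Statistical Models}
Two examples from \cite{bho} show the two kinds of dependence on $k$. Both hold for every protocol and every estimator.

\begin{cor}[Gaussian location model]\label{cor:gauss}
If $P_\theta=\mathcal N(\theta,\sigma^2I_d)$ and $[-B,B]^d\subseteq\Theta$, then
\[
\sup_{\theta\in\Theta}\bE_\theta\|\hat\theta-\theta\|_2^2\ge\frac{d^2}{\frac{n}{\sigma^2}\min\{8k,d\}+\frac{d\pi^2}{B^2}} .
\]
\end{cor}

\begin{cor}[Distribution estimation]\label{cor:dist}
If $f(x|\theta)=\theta_x$ on $\{1,\ldots,d+1\}$ and $\Theta$ is the probability simplex, then
\[
\sup_{\theta\in\Theta}\bE_\theta\|\hat\theta-\theta\|_2^2\ge\frac{d}{6n\min\{2^k,d\}+64\pi^2d^2} .
\]
\end{cor}

\appendix[Proofs of Corollaries \ref{cor:fisher} through \ref{cor:dist}]

\begin{proof}[Proof of Corollary \ref{cor:fisher}]
With the sets $A_{i,y}$ from Lemma~\ref{lem:protocol}, we have $\bP_\theta(Y=y)=\prod_i\bP_\theta(W_i\in A_{i,y})$. Apply \eqref{eq:diff} to each factor, with $h(x)=\bP(W_i\in A_{i,y}\,|\,X_i=x)$. Whenever $\bP_\theta(Y=y)>0$, this gives
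\begin{align*}
\nabla_\theta\log\bP_\theta(Y=y)&=\sum_i\bE_\theta[S_i\,|\,W_i\in A_{i,y}]\\
&=\sum_i\bE_\theta[S_i\,|\,Y=y].
\end{align*}
So $Z$ is the score of $Y$, and $\Tr(I_Y(\theta))=\bE\|Z\|_2^2$. The bound $nK$ is Theorem~\ref{thm:score}. The other bound follows from \eqref{eq:pyth} and $\bE\|Z_i\|_2^2\le\bE\|S_i\|_2^2=\Tr(I_X(\theta))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
For a unit vector $u$, the variable $\xi=\langle u,S_\theta(X)\rangle$ is $\mathcal N(0,\sigma^{-2})$, so $\bE\exp(3\sigma^2\xi^2/8)=2$. Thus (O) holds with $p=2$ and $I_0=8/(3\sigma^2)$, giving $K=8k/\sigma^2$. Also $\Tr(I_X(\theta))=d/\sigma^2$. Substitute Corollary~\ref{cor:fisher} into \eqref{eq:cs}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dist}]
Restrict $(\theta_1,\ldots,\theta_d)$ to $[\frac1{4d},\frac1{2d}]^d$, which is a translate of $[-B,B]^d$ with $B=\frac1{8d}$. There $\theta_{d+1}\ge\frac12$, and for a unit vector $u\in\bR^d$,
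\[
\bE\langle u,S_\theta(X)\rangle^2=\sum_{j=1}^d\frac{u_j^2}{\theta_j}+\frac{\big(\sum_ju_j\big)^2}{\theta_{d+1}}\le4d+2d .
\]
Thus (V) holds with $I_0=6d$, and $\Tr(I_X(\theta))\le6d^2$. Substitute Corollary~\ref{cor:fisher} into \eqref{eq:cs}.
\end{proof}

\end{document}
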